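# Local ζ function and point-splitting on rough backgrounds: equivalence at the optimal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract:** We compare the local ζ-function and point-splitting renormalizations of the effective Lagrangian and of the field fluctuations for $-\Delta_g+V$ on a closed $D$-manifold, with a metric which is only bounded and measurable. Let $k=D$ for the Lagrangian and $k=D-2$ for the fluctuations. Moretti's equivalence theorem, known for smooth backgrounds, is extended to every point where the background has a Taylor expansion of order $k$. The remainder $o(r^k)$ cannot be replaced by $O(r^k)$. An explicit principal-value integral gives a necessary and sufficient condition for the convergence of each procedure. In odd dimensions both converge at almost every point where the Taylor expansion exists. In even dimensions this fails for $C^k$ metrics, except for exactly one value of the curvature coupling.

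## Introduction.

The ζ-function method of Dowker, Critchley and Hawking [1] and the point-splitting method remove the same divergences by different limiting processes. Wald [2] proved that they agree for the effective Lagrangian of $-\Delta+m^2$ in four dimensions. Moretti [3] proved this for the Lagrangian and for the field fluctuations, for $-\Delta+V$ on closed manifolds of any dimension $D>1$. The comparison was later extended to the stress tensor and to static spacetimes [4, 5], and to operators of higher order [6].

All these results assume $C^\infty$ data and rest on the smooth heat-kernel expansion. For rough metrics, the closest work known to us is by Avalos, Cogo and Royo Abrego [7]. They study the Green function of the conformal Laplacian of a $W^{2,q}$ metric and obtain its constant term when $D=3$ and $q>3$. Their expansion is not compared with a ζ function.

The counterterms involve only $k$ derivatives of the metric at one point. We show that the existence of these derivatives, as Taylor coefficients at that single point, is enough for the comparison. At this regularity either procedure may diverge, so we also determine when they converge.

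Section 1 fixes the setting and states a heat-kernel estimate. Section 2 contains the equivalence theorem, the convergence criterion, its consequences in odd and even dimensions, and the proof of optimality. For example, we find that both definitions of $\langle\phi^2\rangle$ exist and agree almost everywhere for every Lipschitz metric in three dimensions, and on the boundary of every convex body in $\mathbb R^4$. Two technical proofs are given in the Appendix.

Several tools are borrowed. The computation for a smooth background is that of [3]. Pointwise Taylor classes come from Calderón and Zygmund [8]. Lemma 2.1 is a variant of known results on hypersingular integrals [9]. A principal-value integral similar to ours controls the *leading* singularity of fundamental solutions in the work of Maz'ya and McOwen [10].

## 1 Preliminaries.

### 1.1 Standing hypotheses.

Let $M$ be a closed connected smooth manifold of dimension $D\ge2$. The metric $g$ is measurable, and bounded above and below by positive multiples of a smooth metric. The potential $V$ is real and lies in $L^q$ for some $D/2<q<\infty$. The form

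$$\mathcal E(u,\psi)=\int_M (g^{ab}\partial_au\,\partial_b\psi+Vu\psi)\,d\mu_g$$

is closed on $H^1(M)$, and Sobolev's inequality gives $\|\nabla u\|_2^2\le C(\mathcal E(u,u)+\|u\|_2^2)$. We assume that the associated operator $A$ is nonnegative. Its heat kernel is $K(t,x,y)$, and $P_0(x,y)$ is the kernel of the projector onto $\operatorname{Ker}A$. Both are continuous (see the Appendix).

Fix $o\in M$. Given a smooth pair $(\bar g,\bar V)$, let $d(x,y)$ be the distance of $\bar g$. Put $d(x)=d(x,o)$ and $B_r=\{d(x)<r\}$.

**Definition 1.1.** *The pair $(g,V)$ has a **$\kappa$-jet** at $o$ if, for some smooth pair $(\bar g,\bar V)$,*

$$\|g-\bar g\|_{L^\infty(B_r)}+r^{2-D/q}\|V-\bar V\|_{L^q(B_r)}\le\omega(r)\,r^\kappa,\qquad 0<r\le \operatorname{diam}M, \tag{1}$$

*where $\omega$ is bounded and nondecreasing on $(0,\infty)$, and $\omega(0^+)=0$.*

Thus $g$ has a Taylor expansion of order $\kappa$ at $o$, and $V$ has one of order $\kappa-2$ in $L^q$ mean. No continuity is required at any other point.

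### 1.2 The two procedures.

The index $n=0$ refers to the Lagrangian and $n=1$ to the fluctuations. Set

$$k=D-2n,\qquad N=D+k.$$

For a mass scale $\mu>0$ and $\operatorname{Re}s>k/2$, define

$$Z_n(s,x)=\frac{\mu^{2s}}{\Gamma(s)}\int_0^\infty t^{s+n-1}\,[K(t,x,o)-P_0(x,o)]\,dt .$$

The ζ-function definitions of [3] are

$$\mathcal L(o)=-\tfrac12Z_0'(0,o),\qquad \langle\phi^2(o)\rangle=Z_1'(0,o),$$

where the prime is the $s$-derivative after analytic continuation.

For $x\ne o$ the function $Z_n(s,x)$ is entire in $s$, and we put $G_n(x)=Z_n'(0,x)$. Then $G_1$ is the Green function, and $G_0=\int_0^\infty K\,dt/t$ when $P_0=0$.

Let $\sigma=d(x)^2/2$, and let $\bar a_j(x)=\bar a_j(x,o)$ be the heat coefficients of $-\Delta_{\bar g}+\bar V$. The Hadamard counterterm of [3] is

$$H_n(x)=\frac1{(4\pi)^{D/2}}\Big[\sum_{0\le j<k/2}\Gamma\big(\tfrac k2-j\big)\bar a_j(x)\Big(\frac2\sigma\Big)^{k/2-j}-\bar a_{k/2}(x)\Big(\ln\frac{\mu^2\sigma}2+2\gamma\Big)\Big].$$

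Here $\gamma$ is Euler's constant, and $\bar a_{k/2}=0$ for odd $k$. Point-splitting takes the limit as $x\to o$ of

$$\Phi(x)=G_n(x)-H_n(x).$$

Theorems 2.3 and 2.6 of [3] state that $\Phi(x)\to Z_n'(0,o)$ for smooth data, assuming $P_0=0$ when $n=0$.

### 1.3 Heat kernel.

Let $\bar K_t(x)$ be the heat kernel of the smooth pair between $x$ and $o$. We need to estimate

$$U(t,x)=K(t,x,o)-\bar K_t(x).$$

Choose any smooth chart $z$ centred at $o$, with $\bar g_{ab}(0)=\delta_{ab}$, which covers a closed ball $r=|z|\le r_0\le1$. Write

$$h=g-\bar g,\qquad v=V-\bar V,\qquad \operatorname{tr}h=\sum_ah_{aa},\qquad h_{rr}=h_{ab}z^az^b/r^2 .$$

Let $e_t=(4\pi t)^{-D/2}e^{-r^2/4t}$, and let $*$ denote convolution in time. Define

$$w_1=\tfrac12\operatorname{tr}h-h_{rr},\qquad w_2=\tfrac12\operatorname{tr}h,\qquad w_3=r^2v,$$

$$b_1=\partial_re*\partial_re,\qquad b_2=e*\partial_te,\qquad b_3=r^{-2}\,e*e,$$

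$$B(t)=-\sum_{i=1}^3\int_{r<r_0}w_i(z)\,b_i(t,r)\,dz .$$

Finally put $\epsilon(t)=\sum_{i\ge0}2^{-i}\omega(2^i\sqrt t)$. This function is bounded and nondecreasing, and $\epsilon(0^+)=0$ if $\omega(0^+)=0$.

**Theorem 1.1.** *Suppose that (1) holds with $\kappa>D/2-1$ and with $\omega$ bounded and nondecreasing, but not necessarily vanishing at $0$. There are $\theta,\nu>0$ such that, for $0<t\le1$:*

(a) $|U(t,x)|\le C\epsilon(t)\,t^{(\kappa-D)/2}e^{-d(x)/\sqrt t}$;

(b) $|U(t,x)-U(t,o)|\le C\epsilon(t)\,t^{(\kappa-D)/2}\big(d(x)/\sqrt t\big)^\theta$;

(c) *if $\kappa\ge1$, then* $|U(t,o)-B(t)|\le Ct^{(\kappa-D)/2+\nu}$.

*The constants depend on $(g,V)$ only through the smooth pair, the ellipticity bounds, and upper bounds for $\|V\|_q$ and $\omega$.*

*Proof.* See the Appendix. □

## 2 Comparison of the two procedures.

Unless stated otherwise, $k=D-2n\ge1$. Then $k>D/2-1$, so Theorem 1.1 applies with $\kappa=k$, and $t^{(k-D)/2}=t^{-n}$. Convergence always means convergence to a finite limit.

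### 2.1 Equivalence at a point.

**Theorem 2.1.** *Suppose that $(g,V)$ has a $k$-jet at $o$.*

(a) *$Z_n(s,o)$ is meromorphic in $\operatorname{Re}s>0$, with at most simple poles at $s=k/2-j$. Its limit as $s\downarrow0$ is*

$$Z_n(0^+,o)=(4\pi)^{-D/2}\bar a_{k/2}(o)-\delta_{n0}P_0(o,o).$$

(b) *Put $\Psi(s)=[Z_n(s,o)-Z_n(0^+,o)]/s$. If $\Phi\to L$ along one continuous path tending to $o$, then $\Phi(x)\to L$ as $x\to o$, and $\Psi(s)\to L$ as $s\downarrow0$.*

(c) *If $Z_n(s,o)$ continues analytically to a neighbourhood of $s=0$, then $\Phi(x)\to Z_n'(0,o)$.*

(d) *If $\omega(r)=O(1/|\ln r|)$ as $r\to0$, then $\Psi(s)\to L$ already implies $\Phi(x)\to L$.*

*Proof.* Split the integral defining $Z_n$ at $t=1$:

$$Z_n(s,x)=Y(s,x)+\frac{\mu^{2s}}{\Gamma(s)}\int_0^1t^{s+n-1}U(t,x)\,dt, \tag{2}$$

$$Y(s,x)=\frac{\mu^{2s}}{\Gamma(s)}\Big[\int_0^1t^{s+n-1}\bar K_t(x)\,dt+\int_1^\infty t^{s+n-1}(K-P_0)\,dt-\frac{P_0(x,o)}{s+n}\Big].$$

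We treat $Y$ as in [3]. The spectrum is discrete, so $K-P_0$ decays exponentially and uniformly. The last two terms of $Y$ are therefore entire in $s$, with $s$-derivatives continuous in $x$. In the first term insert

$$\bar K_t=(4\pi t)^{-D/2}e^{-\sigma/2t}\sum_{j\le k/2}\bar a_jt^j+O(t^{1/2-n}).$$

The remainder contributes a function holomorphic in $\operatorname{Re}s>-1/2$ and continuous in $x$. As $\sigma\to0$,

$$\int_0^1t^{j-k/2-1}e^{-\sigma/2t}dt=\begin{cases}\Gamma(\frac k2-j)(2/\sigma)^{k/2-j}+(j-\frac k2)^{-1}+o(1),&j<k/2,\\ -\ln(\sigma/2)-\gamma+o(1),&j=k/2.\end{cases}$$

At $x=o$ the corresponding factor in $Y$ is $\mu^{2s}/[\Gamma(s)(s+j-k/2)]$. Its derivative at $0$ is $(j-k/2)^{-1}$ in the first case and $\ln\mu^2+\gamma$ in the second. Hence $Y(s,o)$ is regular at $0$, has the poles and the value listed in (a), and satisfies

$$Y'(0,x)-H_n(x)\longrightarrow Y'(0,o). \tag{3}$$

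For the rough part, define

$$S(\lambda)=\int_{\lambda^2}^1t^{n-1}U(t,o)\,dt,\qquad F(s)=\int_0^1t^{s+n-1}U(t,o)\,dt .$$

With $\lambda=d(x)$, Theorem 1.1(a) and (b) give

$$\Big|\int_0^1t^{n-1}U(t,x)\,dt-S(\lambda)\Big|\le C\int_0^1\epsilon(\lambda^2u)e^{-1/\sqrt u}\frac{du}u+C\int_1^\infty\epsilon(\lambda^2u)u^{-\theta/2}\frac{du}u . \tag{4}$$

The right side tends to zero by dominated convergence. By (2) and (3),

$$\Phi(x)=Y'(0,o)+S(d(x))+o(1). \tag{5}$$

Since $t^nU(t,o)\to0$, the function $F$ is holomorphic in $\operatorname{Re}s>0$, and $sF(s)\to0$ as $s\downarrow0$. This proves (a). Using (2) and then Fubini's theorem, we also obtain

$$\Psi(s)=Y'(0,o)+F(s)+o(1),\qquad F(s)=2s\int_0^1\lambda^{2s-1}S(\lambda)\,d\lambda. \tag{6}$$

Along a path tending to $o$, the distance $d(x)$ takes every small value. So (5) and (6) prove (b).

Next put $\eta(u)=e^{-nu}U(e^{-u},o)$. This function is bounded and tends to zero, and

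$$F(s)=\int_0^\infty e^{-su}\eta(u)\,du,\qquad S(\lambda)=\int_0^{-2\ln\lambda}\eta(u)\,du.$$

In case (c), $Z_n(s,o)-Y(s,o)$ is holomorphic near $0$ and vanishes at $0$. Thus $F$ is holomorphic near $0$. The Fatou–Riesz theorem [11] then gives $S(\lambda)\to F(0)$, which proves (c).

For completeness we recall that argument. The function $T(u)=1_{u>0}\big(\int_0^u\eta-F(0)\big)$ has Laplace transform $(F(s)-F(0))/s$. Its Fourier transform is therefore continuous near the origin. Take a Schwartz function $\varphi$ of integral $1$ whose Fourier transform is supported there. Then $T*\varphi\to0$ at $+\infty$ by the Riemann–Lebesgue lemma, and $T-T*\varphi\to0$ because $\eta\to0$.

In case (d) we have $\eta(u)=O(1/u)$. Under this bound, Littlewood's Tauberian theorem [11] states that convergence of $F(s)$ as $s\downarrow0$ implies convergence of $\int_0^u\eta$ to the same limit. □

*Comments.*

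**(1)** For smooth data take $(\bar g,\bar V)=(g,V)$. Then $U=0$, and the two theorems of [3] are recovered.

**(2)** The choice of smooth pair changes $H_n$ only by $o(1)$. Indeed, for two choices the difference of the functions $t^n\bar K_t(o)$ tends to zero and has an expansion in powers of $\sqrt t$. It is thus $O(\sqrt t)$, so the right sides of (5) differ by $o(1)$.

**(3)** The case $D=2$, $n=1$ has $k=0$. There a $\kappa$-jet with any $\kappa>0$ gives $|U|\le Ct^{\kappa/2-1}$. By (2), (3) and dominated convergence, both procedures then converge and agree.

### 2.2 A criterion for convergence.

Define

$$W=\frac{k+1}N\operatorname{tr}h-h_{rr}+\frac{4(k+1)}{kN(N-2)}\,r^2v,$$

$$I(\lambda)=\int_{\lambda<r<r_0}\frac{W}{r^N}\,dz,\qquad J(s)=\int_{r<r_0}\frac{W}{r^{N-2s}}\,dz,\qquad c_*=\frac{\Gamma(\frac k2+1)^2\,(D-n)!}{4^n\pi^D\,(k+1)!}.$$

**Theorem 2.2.** *If $(g,V)$ has a $k$-jet at $o$, there is a constant $C_0$ such that*

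$$\Phi(x)=C_0-c_*I(d(x))+o(1),\qquad \Psi(s)=C_0-c_*J(s)+o(1). \tag{7}$$

*Hence point-splitting converges if and only if $I(0^+)$ exists, and $\Psi$ converges if and only if $J(0^+)$ exists. Both hold if $\int_0^1\omega(r)\,dr/r<\infty$.*

*Proof.* By Theorem 1.1(c), $S(\lambda)-\int_{\lambda^2}^1t^{n-1}B(t)\,dt$ converges as $\lambda\to0$. By (1),

$$\int_{\lambda<r<2\lambda}|w_i|\,r^{-N}dz\le C\omega(C\lambda). \tag{8}$$

Scaling gives $b_i(t,r)=r^{-2D}\hat b_i(t/r^2)$. Each $\hat b_i(u)$ vanishes exponentially as $u\to0$, and is $O(u^{-D/2}\ln u)$ as $u\to\infty$. Since $k\ge1$,

$$u^n|\hat b_i(u)|\le C\min(u,1/u)^{1/4}. \tag{9}$$

Put $M_i=\int_0^\infty u^{n-1}\hat b_i\,du$. Then

$$r^N\int_{\lambda^2}^1t^{n-1}b_i\,dt=M_i1_{r>\lambda}-\int_{r^{-2}}^\infty u^{n-1}\hat b_i\,du+O\big(\min(r/\lambda,\lambda/r)^{1/2}\big).$$

Integrate this against $w_ir^{-N}$. The middle term is $O(r^{1/2})$ and independent of $\lambda$, so it contributes a constant. By (8), the last term contributes at most

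$$C\sum_{j\in\mathbb Z}2^{-|j|/2}\omega(C2^j\lambda)=o(1). \tag{10}$$

It remains to compute $\sum M_iw_i$. In the double time integral, substitute $u=r^2/4\tau$ for each time variable $\tau$. The beta integral gives

$$\int_0^\infty t^{a-1}(t^{-p}e*t^{-p}e)\,dt=\frac{(r^2/4)^{a+1-2p}}{\pi^Dr^{2D}}\;\frac{\Gamma(\frac D2-a+p)^2\,\Gamma(D-a+2p-1)}{\Gamma(D-2a+2p)} .$$

For $b_1$ use $\partial_re=-re/2t$ and $(a,p)=(n,1)$. For $b_2=\partial_t(e*e)$ integrate by parts and use $(n-1,0)$. For $b_3$ use $(n,0)$. We find

$$M_1=c_*,\qquad M_2=\frac{1-n}{D-n}\,c_*,\qquad M_3=\frac{k+1}{k(D-n)(D-n-1)}\,c_* .$$

Since $N=2(D-n)$, this says $\sum M_iw_i=c_*W$. Therefore $S(\lambda)=\text{const}-c_*I(\lambda)+o(1)$. Now apply (5), (6) and the identity $J(s)=2s\int_0^1\lambda^{2s-1}I(\lambda)\,d\lambda$. The last assertion follows from (8). □

### 2.3 Odd dimensions.

In odd dimensions the integral $I$ benefits from a cancellation.

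**Lemma 2.1.** *Let $l\ge1$ be odd and $f\in L^1_{\rm loc}(\mathbb R^D)$. Let $E$ be the set of points $y$ admitting a polynomial $T_y$ of degree at most $l$ with*

$$\int_{|z|<\lambda}|f(y+z)-T_y(z)|\,dz=o(\lambda^{D+l}).$$

*For almost every $y\in E$, the limit*

$$\lim_{\lambda\to0}\int_{\lambda<|z|<1}[f(y+z)-T_y(z)]\,\frac{\Omega(z/|z|)}{|z|^{D+l}}\,dz$$

*exists for all even $\Omega\in C^\infty(S^{D-1})$.*

*Proof.* See the Appendix. □

**Theorem 2.3.** *Let $D$ be odd. At almost every point where $(g,V)$ has a $k$-jet, $\Phi$ and $\Psi$ converge to the same limit.*

*Proof.* Fix a chart. At each point, a translation and a linear map turn it into a chart of the kind used in Section 1.3.

Return to the fixed chart. Up to an integrable function, $Wr^{-N}$ is a finite sum of integrands of the type in Lemma 2.1. For the components of $g$ the order is $l=k$, and for $V$ it is $l=k-2$. Both orders are odd. The angular factors are smooth and even. They depend on the point, which the lemma allows. The truncation is now by ellipsoids, but by (8) this changes the integral only by a constant and $o(1)$.

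If $k=1$, the potential term needs a separate argument. It is bounded by $C(|V|+1)r^{1-D}$, which is integrable for almost every centre by Fubini's theorem.

So $I(0^+)$ exists at almost every point with a $k$-jet, and Theorem 2.2 applies. □

We use the following result [8, Theorem 12]. A function in $W^{l,p}$ has, almost everywhere, the Taylor expansion of order $l$ formed from its weak derivatives. The remainder is $o(r^l)$ in $L^{\tilde p}$ mean whenever $1/\tilde p>1/p-l/D$, including $\tilde p=\infty$ when $lp>D$.

**Corollary 2.1.** *$\Phi$ and $\Psi$ converge and agree almost everywhere on $M$ in each of the following cases:*

(a) *$D$ is odd, $k\ge3$, $g\in W^{k,p}$ and $V\in W^{k-2,p}$, with $kp>D$;*

(b) *$D=3$, $n=1$, and $g\in W^{1,p}$ with $p>3$;*

(c) *$n=1$, and $M$ is the boundary of a convex body in $\mathbb R^4$ with the induced metric.*

*Proof.* We check that a $k$-jet exists almost everywhere. In (a), apply the quoted result with $q$ close to $D/2$. It also applies to $g$ in (b). When $k=1$, the condition on $V$ in (1) holds at every Lebesgue point of $|V|^q$.

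In (c), parametrize the boundary radially over $S^3$. The metric is uniformly elliptic, and is a smooth function of the convex gauge of the body and of its gradient. That gradient is differentiable almost everywhere, relative to its domain, by Alexandrov's theorem [12, Theorem 13.51]. □

### 2.4 Even dimensions and the curvature coupling.

Let $R$ be the scalar curvature, and put

$$\xi_k=\frac k{4(k+1)} .$$

For the fluctuations this is the conformal coupling. For the Lagrangian in four dimensions it is $1/5$.

**Theorem 2.4.** *Let $k\ge2$ and $V=\xi R+m^2$.*

(a) *Let $\xi=\xi_k$, with $D$ even or odd. Then $\Phi$ and $\Psi$ converge and agree at every point if $g\in C^k$. They do so almost everywhere if $g\in W^{k,p}$ with $kp>D$.*

(b) *For even $D$ there is a $C^k$ metric on the torus such that, for every $\xi\ne\xi_k$ and every $m$ with $A\ge0$, both $\Phi$ and $\Psi$ diverge almost everywhere.*

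*Proof.* Take $q$ close to $D/2$, and let $\bar g$ have the Taylor polynomial of $g$ at $o$. At the points in question, $h=o(r^k)$ uniformly, $\partial h=o(r^{k-1})$ in $L^{2q}$ mean, and $\partial^2h=o(r^{k-2})$ in $L^q$ mean. The coordinate formula for $R$ gives

$$\big|R-\bar R-(\partial_a\partial_b-\delta_{ab}\partial_c\partial_c)h_{ab}\big|\le C\big(r|\partial^2h|+|\partial h|+|\partial h|^2+|h|\big).$$

The right side is $O(r^{k-1})$ in $L^q$ mean, so it is integrable against $r^{2-N}$. It also follows that $(g,V)$ has a $k$-jet, with $\bar V=\xi\bar R+m^2$.

Now use the identity

$$(\partial_a\partial_b-\delta_{ab}\partial_c\partial_c)\,r^{2-N}=-N(N-2)\,r^{-N}\Big(\frac{k+1}N\delta_{ab}-\frac{z^az^b}{r^2}\Big)$$

and integrate by parts twice, with smooth cutoffs at the scales $\lambda$ and $r_0$. The inner cutoff produces $o(1)$ and the outer one a constant. We obtain

$$I(\lambda)=\frac{4(k+1)}{kN(N-2)}(\xi-\xi_k)\int_{\lambda<r<r_0}\frac{R-\bar R}{r^{N-2}}\,dz+\text{const}+o(1). \tag{11}$$

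This proves (a).

For (b), put $l=k-2$, which is even. On $\mathbb R^D/(2\pi\mathbb Z)^D$ take

$$g=dy_1^2+e^{2f(y_1)}dy_2^2+\sum_{a>2}dy_a^2,\qquad f(y_1)=\sum_{j\ge1}j^{-3/2}2^{-jk}\cos(2^jy_1).$$

Then $g\in C^k$ and $R=-2f''-2f'^2$. At a point $y$, use the chart obtained by translating and rescaling the second coordinate, with a fixed $r_0$. The term $f'^2$ is $C^{l+1}$, so its Taylor remainder contributes a convergent integral to (11).

Let $T_l$ be the Taylor polynomial of $\cos u$ of degree $l$. The difference $\cos u-T_l(u)$ has constant sign, and terms odd in $z_1$ integrate to zero. Average (11) against $2s\lambda^{2s-1}d\lambda$. Up to a convergent term, $J(s)$ is then a nonzero multiple of

$$\Sigma_s(y_1)=\sum_jj^{-3/2}m_j(s)\cos(2^jy_1),$$

where

$$m_j(s)=2^{-jl}\int_{r<r_0}\frac{|\cos(2^jz_1)-T_l(2^jz_1)|}{r^{D+l-2s}}\,dz .$$

We have $m_j(s)\le C/s$, and $m_j(s)$ increases to $m_j(0)<\infty$ as $s\downarrow0$. Each dyadic shell with $2^{-j}\ll r<r_0$ contributes at least a fixed positive amount to $m_j(0)$. Hence $m_j(0)\ge cj$ for large $j$.

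Suppose that $J(0^+)$ exists on a set of positive measure. Then the functions $\Sigma_{1/i}$, $i\in\mathbb N$, are uniformly bounded on some $E\subset[0,2\pi]$ of positive measure. Zygmund's lemma on lacunary series [13, Chapter V, (6.5)] provides $j_0$ and $c>0$ such that

$$\int_E\Big|\sum_{j\ge j_0}\alpha_j\cos(2^jy_1)\Big|^2dy_1\ge c\sum_{j\ge j_0}\alpha_j^2$$

for all real square-summable $(\alpha_j)$. It follows that $\sum j^{-3}m_j(0)^2<\infty$, which contradicts $m_j(0)\ge cj$. So $\Psi$ diverges almost everywhere. By Theorem 2.1(b), so does $\Phi$. □

### 2.5 Optimality of the hypothesis.

**Theorem 2.5.** *For each $D,n$ with $k\ge1$ there is a $C^{k-1,1}$ metric on the torus, smooth away from $o$ and satisfying $g-\delta=O(r^k)$, with the following properties for $V=m^2$.*

(a) *$Z_n(s,o)$ continues analytically to a neighbourhood of $0$.*

(b) *$G_n-H_n$ has no limit at $o$, whichever smooth pair is used to build $H_n$.*

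*The same occurs for the flat metric and a potential $V=m^2+O(r^{k-2})$.*

*Proof.* Let $0\le\chi\le1$ be smooth, supported in $r<1/2$, and equal to $1$ for $r\le r_0=1/4$. For $0<\beta\le1$ put

$$f=\chi\,r^k\cos(\beta\ln r).$$

Take either $g=(1+f)\delta$ and $V=m^2$, or $g=\delta$ and $V=m^2+f/r^2$. Fix $m$ so large that $A\ge0$ for all $\beta$, and take $q=2$ if $k=1$.

Condition (1) holds for the pair $(\delta,m^2)$ with a constant $\omega$ independent of $\beta$. The errors (4) and (10) are then bounded uniformly in $\beta$. Hence

$$\limsup_{x\to o}|\Phi(x)-C_0+c_*I(d(x))|\le C,$$

where $C$ does not depend on $\beta$.

In both examples $W=wf$ with a constant $w>0$ independent of $\beta$. In the first, $w=k(D-1)/N$. Therefore

$$I(\lambda)=\text{const}-w\,|S^{D-1}|\,\beta^{-1}\sin(\beta\ln\lambda).$$

For small $\beta$, the function $\Phi$ is bounded near $o$ and has no limit along any ray.

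Along a ray, the counterterm of any smooth pair is a Laurent polynomial in $r$, plus a multiple of $\ln r$, plus $o(1)$. The difference of two counterterms thus either converges or is unbounded. This proves (b).

By scaling and (9),

$$B(t)=\operatorname{Re}\big(C_\beta t^{-n+i\beta/2}\big)+O(t^\infty)$$

for some constant $C_\beta$. By Theorem 1.1(c), $F$ is meromorphic in $\operatorname{Re}s>-\nu$, with poles at most at $\pm i\beta/2$. Now (a) follows from (2). □

*Comment.* The converse of Theorem 2.1(b) does need an extra assumption, such as those in (c) and (d). In the example above, replace $\cos(\beta\ln r)$ by $\frac{d}{du}\sin\sqrt u$ evaluated at $u=-\ln r$. The background then has a $k$-jet. The integral $I(\lambda)$ oscillates like $\sin\sqrt{-\ln\lambda}$, while $J(s)$ converges.

## 3 Summary and outlook.

The equivalence of the two procedures needs only a $k$-jet at the point considered, and it fails when the remainder is merely $O(r^k)$. Up to the same constant, point-splitting computes the principal value of $-c_*\int Wr^{-N}dz$, and the ζ function computes its Abel mean. In odd dimensions the principal value exists at almost every point with a $k$-jet. For $C^k$ metrics in even dimensions, its existence is guaranteed only at the coupling $\xi_k$.

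We have not treated the stress tensor or Lorentzian metrics. For the fluctuations in two dimensions we have assumed a pointwise Hölder condition, and do not claim that it is optimal.

## Appendix: Proofs of the technical statements.

**Proof of Theorem 1.1.** Norms refer to $\bar g$, and $p'$ is the exponent conjugate to $p$. Write $K_t^x=K(t,x,\cdot)$.

*Step 1: bounds for $K$.* Let $\Gamma_c(t,x,y)=t^{-D/2}e^{-cd(x,y)^2/t}$. We claim that, for $t\le2$ and some $c,\theta>0$,

$$|K|\le C\Gamma_c,\qquad |K(t,x,y)-K(t,x',y)|\le Ct^{-D/2}\big(d(x,x')/\sqrt t\big)^\theta. \tag{12}$$

For the kernel $K^0$ with $V=0$, these are the Aronson and Nash–Moser estimates for measurable metrics [14]. The potential is added by a standard perturbation argument, based on

$$\int\Gamma_{2c}(t-\tau,x,z)|V(z)|\Gamma_c(\tau,z,y)\,d\mu_g(z)\le C\min(\tau,t-\tau)^{-D/2q}\,\Gamma_c(t,x,y). \tag{13}$$

To prove (13), use

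$$\frac{d(x,y)^2}t\le \frac{d(x,z)^2}{t-a}+\frac{d(z,y)^2}a,$$

with $a=2\tau$ if $\tau\le t/3$ and $a=\tau$ otherwise. One Gaussian in $z$ is left over, and Hölder's inequality applies to it.

By (13), the $j$-th term of the Dyson series for $K$ is at most $C(Ct^{1-D/2q})^j\Gamma_c$. The sum is the kernel of $e^{-tA}$, as one sees by truncating $V$ and passing to the limit. This gives the Gaussian bound for small $t$, and the semigroup law extends it. It also shows that $\int K_t^x\,d\mu_g\to1$ as $t\to0$.

After decreasing $c$ and $\theta$, increments of $K^0$ are bounded by $(d(x,x')/\sqrt t)^\theta$ times a sum of two Gaussians. Duhamel's formula and (13) then give the second bound in (12).

The spectral theorem and (12) give $|\partial_t^2K|\le Ct^{-2-D/2}$. Taylor's formula in $t$, with step $te^{-cd(x,y)^2/4t}$, yields $t|\partial_tK|\le C\Gamma_{c/4}$ for $t\le1$.

Test the identity $\mathcal E(K_t^x,\psi)=-\int\psi\,\partial_tK_t^x\,d\mu_g$ with $\psi=e^{4d(x,\cdot)/\sqrt t}K_t^x$. This gives $\|e^{2d(x,\cdot)/\sqrt t}\nabla K_t^x\|_2\le Ct^{-1/2-D/4}$. By Hölder's inequality,

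$$\|e^{d(x,\cdot)/\sqrt t}\nabla K_t^x\|_p\le Ct^{-1/2-D/2p'},\qquad 1\le p\le2. \tag{14}$$

Introduce the norm

$$[\psi]_t=t^{D/2}\|\psi\|_\infty+t^{D/2q}\|\psi\|_{q'}+t^{1/2+D/4}\|\nabla\psi\|_2+t^{1/2+D/4q}\|\nabla\psi\|_{(2q)'} .$$

By (12) and (14), $[K_t^x]_t\le C$. This remains true with the weight $e^{d(x,\cdot)/\sqrt t}$ inserted in all four norms. For a smaller $\theta>0$ we also have

$$[K_t^x-K_t^o]_t\le C\big(d(x)/\sqrt t\big)^\theta. \tag{15}$$

To see this, put $\psi_t=K_t^x-K_t^o$. Interpolation between (12) and $\|\psi_t\|_1\le C$ controls the $L^\infty$, $L^{q'}$ and $L^2$ norms. Since $\psi_t=e^{-tA/2}\psi_{t/2}$, we have $\|\nabla\psi_t\|_2\le Ct^{-1/2}\|\psi_{t/2}\|_2$. The last norm follows by interpolation with (14) at $p=1$.

*Step 2: the error term.* Write $d\mu_g=\rho\,d\mu_{\bar g}$, and let $a=\rho\,g^{-1}\bar g$. Put

$$X_t=(a-1)\nabla\bar K_t,\qquad f_t=(\rho-1)\partial_t\bar K_t+(\rho V-\bar V)\bar K_t .$$

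The smooth heat equation gives, for $\psi\in H^1$,

$$\int\psi\,\partial_t\bar K_t\,d\mu_g+\mathcal E(\bar K_t,\psi)=\int(X_t\cdot\nabla\psi+f_t\psi)\,d\mu_{\bar g}=:\ell_t(\psi). \tag{16}$$

We use two standard facts from the parametrix construction [15]. First, $\bar K_t$, $\sqrt t\,\nabla\bar K_t$ and $t\partial_t\bar K_t$ are bounded by $C\Gamma_c(t,\cdot,o)$. Second, in the chart, $\bar K_t-e_t$ satisfies the same three bounds with an extra factor $\sqrt t$.

Apply (1) on the dyadic shells of radius $2^i\sqrt t$ and sum. For $1\le p\le\infty$ in the first estimate and $1\le p\le q$ in the second,

$$\|e^{d/\sqrt t}X_t\|_p\le C\epsilon(t)\,t^{(\kappa-1)/2-D/2p'},\qquad \|e^{d/\sqrt t}f_t\|_p\le C\epsilon(t)\,t^{\kappa/2-1-D/2p'}. \tag{17}$$

For $0\le\theta<1-D/2q$ and any family $\psi_\tau$, it follows that

$$\int_0^t|\ell_\tau(\psi_{t-\tau})|\,d\tau\le C\epsilon(t)\,t^{(\kappa-D)/2}\sup_{0<\tau\le t}(\tau/t)^{\theta/2}[\psi_\tau]_\tau . \tag{18}$$

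Indeed, split the integral at $t/2$.

- For $\tau<t/2$, estimate $X_\tau$ in $L^2$ and $f_\tau$ in $L^1$. The singular factors are $\tau^{(\kappa-1)/2-D/4}$ and $\tau^{\kappa/2-1}$. They are integrable because $\kappa>D/2-1\ge0$.
- For $\tau>t/2$, estimate $X_\tau$ in $L^{2q}$ and $f_\tau$ in $L^q$. The singular factors are $(t-\tau)^{-1/2-D/4q-\theta/2}$ and $(t-\tau)^{-D/2q-\theta/2}$. They are integrable by the choice of $\theta$.

In each of the four terms the total power of $t$ is $(\kappa-D)/2$.

*Step 3: parts (a) and (b).* By (16), the function $\tau\mapsto\int K_{t-\tau}^x\bar K_\tau\,d\mu_g$ has derivative $\ell_\tau(K^x_{t-\tau})$. It tends to $\bar K_t(x)$ as $\tau\to t$. It tends to $K(t,x,o)$ as $\tau\to0$, since $\rho\to1$ at $o$. Therefore

$$U(t,x)=-\int_0^t\ell_\tau(K^x_{t-\tau})\,d\tau. \tag{19}$$

Part (b) follows from (15) and (18). For (a), repeat the proof of (18) with the weighted norms, using

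$$\frac{d(x)}{\sqrt t}\le \frac{d(x,z)}{\sqrt{t-\tau}}+\frac{d(z)}{\sqrt\tau}.$$

*Step 4: part (c).* Write $U_t=K_t^o-\bar K_t$. By (a), $\|U_t\|_p\le Ct^{\kappa/2-D/2p'}$. The separate bounds for $K$ and $\bar K$ give

$$\|\partial_tU_t\|_2\le Ct^{-1-D/4},\qquad \|\nabla U_t\|_p\le Ct^{-1/2-D/2p'}\quad(p=1,2).$$

By (16) and (17),

$$\mathcal E(U_t,U_t)=-\int U_t\,\partial_tU_t\,d\mu_g-\ell_t(U_t)\le Ct^{\kappa/2-1-D/2}.$$

So the $L^2$ gradient bound improves by the factor $t^{\kappa/4}$. Interpolating with the $L^1$ bound gives $[U_t]_t\le Ct^\nu$ with $\nu=1/(4q)$. By (18) and (19),

$$U(t,o)=-\int_0^t\ell_\tau(\bar K_{t-\tau})\,d\tau+O\big(t^{(\kappa-D)/2+\nu}\big).$$

In this integral, restrict to $r<r_0$ and make the replacements

$$\bar K\to e,\quad d\mu_{\bar g}\to dz,\quad \bar g\to\delta,\quad a-1\to\tfrac12\operatorname{tr}h-h,\quad \rho-1\to\tfrac12\operatorname{tr}h,\quad \rho V-\bar V\to v.$$

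The result is $B(t)$. Since $\kappa\ge1$, we have $|h|\le Cr$. Each error term therefore obeys the bounds used in (18), with one extra factor $O(d(z))$ or $O(\sqrt t)$. A factor $d(z)$ is absorbed by a Gaussian at the cost of $\sqrt t$. The total error is $O(t^{(\kappa-D+1)/2})$, which proves (c). □

**Proof of Lemma 2.1.** For $\varphi\in L^2$ and an odd function $\Theta\in C^\infty(S^{D-1})$, put

$$S_\lambda^\Theta\varphi(y)=\int_{|z|>\lambda}\varphi(y+z)\,\Theta(z/|z|)\,|z|^{-D}dz .$$

The Calderón–Zygmund theorem [16, Chapter II] states that this converges almost everywhere as $\lambda\to0$, and that

$$\big\|\sup_\lambda|S_\lambda^\Theta\varphi|\big\|_2\le C\|\Theta\|_{C^1}\|\varphi\|_2 .$$

The exceptional set can be chosen independently of $\Theta$. Enumerate the odd spherical harmonics $Y_i$ by increasing degree, so that $\|Y_i\|_{C^1}\le Ci^b$ for some $b$. At almost every $y$, all the $S_\lambda^{Y_i}\varphi(y)$ converge and $\sum_i i^{-b-2}\sup_\lambda|S_\lambda^{Y_i}\varphi(y)|<\infty$. The coefficients of a smooth $\Theta$ decay faster than any power of $i$. At such a point, $S^\Theta_\lambda\varphi(y)$ is therefore bounded and convergent for every $\Theta$.

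Suppose first that $f\in C^l_c$. Taylor's formula gives

$$f(y+z)-T_y(z)=\sum_{|\alpha|=l}\frac l{\alpha!}z^\alpha\int_0^1(1-\tau)^{l-1}[\partial^\alpha f(y+\tau z)-\partial^\alpha f(y)]\,d\tau .$$

The function $\Theta_\alpha(u)=u^\alpha\Omega(u)$ is odd, so the terms $\partial^\alpha f(y)$ integrate to zero. The truncated integral in the lemma equals

$$\sum_{|\alpha|=l}\frac l{\alpha!}\int_0^1(1-\tau)^{l-1}\big(S^{\Theta_\alpha}_{\tau\lambda}-S^{\Theta_\alpha}_\tau\big)\partial^\alpha f(y)\,d\tau .$$

This converges at the points just described, by dominated convergence.

For general $f$, Egorov's theorem exhausts $E$, up to a null set, by compact sets $Q$ on which the coefficients of $T_y$ are bounded and the remainder estimate is uniform. The $L^1$ version of Whitney's extension theorem [8, Theorem 9] then provides $f_1\in C^l_c$ whose Taylor polynomial at each $y\in Q$ is $T_y$. The first case applies to $f_1$.

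The difference $f_2=f-f_1$ satisfies $\int_{|z|<\lambda}|f_2(y+z)|\,dz\le C\lambda^{D+l}$ for $y\in Q$ and small $\lambda$. In particular, it vanishes almost everywhere on $Q$.

Let $P$ be a small Whitney cube of the complement of $Q$. It lies in a ball centred on $Q$ whose radius is comparable to $\operatorname{diam}P$. Hence

$$\int_P\int_Q\frac{|f_2(x)|}{|x-y|^{D+l}}\,dy\,dx\le C(\operatorname{diam}P)^{-l}\int_P|f_2|\le C|P| .$$

Summing over these cubes, we see that the integral for $f_2$ converges absolutely at almost every $y\in Q$. □
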